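\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\pii}[1]{\frac{#1}{2\pi i}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\title{Equivariant Elliptic Genera of ALE Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 14 pt
\parskip = 2 pt

\begin{abstract}
We give an elementary proof of Waelder's McKay correspondence for the
equivariant elliptic genus of an ALE space. A classical addition
formula lets us evaluate both sides in closed form, for all finite
subgroups of $SU(2)$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite subgroup of $SU(2)$ and let $V$ be the associated
ALE space, that is, the crepant resolution of $\C^2/G$. In its simplest
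numerical form, the McKay correspondence says that the Euler number
$e(V)$ counts the conjugacy classes of $G$. The number of conjugacy
classes is $\frac{1}{|G|}$ times the number of commuting pairs in $G$.
We are thus comparing an invariant of the resolution with a sum over
commuting pairs, and we may ask for the same comparison with finer
invariants. Batyrev \cite{B} obtained it for the $E$-function, and
Borisov and Libgober \cite{BL} for the elliptic genus of a projective
global quotient.

The surface $V$ is open, but it inherits a circle action from the
scalar action on $\C^2$, and its elliptic genus can be defined as a sum
over fixed components. The main theorem of Waelder's paper \cite{W1}
identifies this sum with the equivariant orbifold elliptic genus of
$(\C^2,G)$. His proof compactifies both spaces and connects them by
blow-ups and a toroidal morphism. It needs an equivariant push-forward
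formula, a change of variable formula deduced from a rigidity theorem,
and the toric theta function identity \cite[Lemma 8.1]{BL}. The more
general theorem of \cite{W2} gives a second proof along the same lines.
A change of variable formula and the same toric identity also underlie
the recent extension of \cite{BL} to compact complex manifolds by Han
and Liu \cite{HL}.

Several authors have examined these genera explicitly. Harvey, Lee and
Murthy \cite{HLM} compute them in type $A$ from gauged linear sigma
models, and Zhou \cite{Z} observes that many poles of the type $A$
fixed point sum cancel. Donten-Bury and Weber \cite{DW} study the
specialization to the Hirzebruch class. Mikosz and Weber \cite{MW} take
the correspondence as given and extract theta function identities from
it. Finally, Hou and Wendland have announced a comparison of the
geometric and conformal field theoretic elliptic genera for all the
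$ADE$ singularities, based on Hou's thesis \cite{H}. We know that work
only through its announcement \cite{We}, so we make no claim of
priority for the explicit formulae below.

In this paper we prove Waelder's theorem by computing its two sides.
Each isolated fixed point, on either side, contributes a product of two
theta quotients. Since the symplectic form has weight $2$, the two
arguments always have the same sum. An addition formula then turns the
product, up to a common factor, into a sum of logarithmic derivatives
of $\theta$. On the orbifold these are added up by counting eigenlines,
and on the resolution they telescope. The analysis required is
Liouville's theorem. We use no compactification, change of variable
formula or toric geometry, and we do not assume the $ADE$
classification or the classical McKay correspondence. The method is
special to surfaces, and it bypasses the change of variable formula of
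\cite{W1} without reproving it.

The individual devices are old. The two theta function identities we
use are classical, the first being a confluent case of Fay's trisecant
identity. The count of eigenlines is the one used to classify finite
rotation groups \cite{K}. Ginsparg \cite{G} reduced polyhedral
orbifolds to cyclic ones by a count of this kind, and Wong \cite{Wo}
observed a related pattern in the twisted sectors of $\C^2/G$. Our
description of the flow on $V$ is a special case of those in \cite{OW}
and \cite{BB}. We include proofs of what we need from these sources.

We proceed as follows. Section \ref{Def} contains the definitions and
the statement of the theorem, and section \ref{Theta} the two
identities. We compute the orbifold side in section \ref{Orb}. In
section \ref{ALE} we compute the genus of the resolution and finish the
proof. Section \ref{Cyclic}, which is not needed for the proof, spells
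out the answer for each Dynkin type and relates it to the toric case.

\section{The Equivariant Orbifold Elliptic Genus}\label{Def}

Fix $\tau$ in the upper half plane and let $\Lambda=\Z+\Z\tau$. The
Jacobi theta function $\theta(u)=\theta(u,\tau)$ is odd and entire. Its
zeros are the points of $\Lambda$, they are simple, and
$$\theta(u+1)=-\theta(u),\qquad
\theta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\theta(u).$$
We write
$$\phi(u)=\frac{\theta(u-z)}{\theta(u)},\qquad
\zeta(u)=\frac{\theta'(u)}{\theta(u)}.$$
Both functions have period $1$, and
\begin{equation}\label{Period}
\phi(u+\tau)=e^{2\pi iz}\phi(u),\qquad \zeta(u+\tau)=\zeta(u)-2\pi i.
\end{equation}
The function $\zeta$ is odd, with a simple pole of residue $1$ at each
point of $\Lambda$ and no other poles.

Let $T=S^1$. We say that the character $s\mapsto s^w$ has weight $w$,
and write its infinitesimal weight as $wt$, where $t$ is the
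equivariant parameter. Let $X$ be a smooth variety with commuting
actions of $T$ and a finite group $G$, and suppose that $X^T$ is
compact. For the zero divisor, the equivariant orbifold elliptic genus
of \cite{W1} is
\begin{align*}
Ell^T_{orb}(X,0,G)={}&\frac{1}{|G|}\sum_{gh=hg}\sum_{P}\int_P
\prod_{TP}x_k\,\phi\Big(\pii{x_k}\Big)\\
&\times\prod_{N_{P/X}}
\phi\Big(\pii{y_j}+w_jt+\lambda_j(g)-\lambda_j(h)\tau\Big)
e^{2\pi i\lambda_j(h)z}.
\end{align*}
The inner sum runs over the components $P$ of the locus fixed by $g$,
$h$ and $T$, and the $x_k$ are the Chern roots of $TP$. The $y_j$ are
the Chern roots of the simultaneous eigenbundles of $N_{P/X}$. On the
eigenbundle to which $y_j$ belongs, $T$ acts with weight $w_j$, while
$g$ and $h$ act by $e^{2\pi i\lambda_j(g)}$ and
$e^{2\pi i\lambda_j(h)}$. It is customary to take
$\lambda_j(g),\lambda_j(h)\in[0,1)$, but by (\ref{Period}) we may
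change them by integers without changing the formula.

The equivariant elliptic genus is the case of the trivial group,
normalized so that its characteristic power series has constant term
$1$:
$$Ell_T(X,0)=\Big(\frac{\theta'(0)}{2\pi i\,\theta(-z)}\Big)^{\dim X}
Ell^T_{orb}(X,0,1).$$
We regard these genera as meromorphic functions of $t$ and $z$. The
result to be proved is \cite[Theorem 8]{W1}:

\begin{thm}[Waelder]\label{McKay}
Let $G\subset SU(2)$ be a finite subgroup, let $T$ act on $\C^2$ by
scalars, and let $V\rightarrow\C^2/G$ be the equivariant crepant
resolution. Then
$$Ell^T_{orb}(\C^2,0,G)=
\Big(\frac{2\pi i\,\theta(-z)}{\theta'(0)}\Big)^2Ell_T(V,0).$$
\end{thm}

\begin{rmk}\rm
The factor on the right only undoes the normalization of $Ell_T$, as it
must when $G$ is trivial. The assertion is therefore that
$Ell^T_{orb}(\C^2,0,G)=Ell^T_{orb}(V,0,1)$.
\end{rmk}

\section{Preliminaries on Theta Functions}\label{Theta}

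\begin{lem}[Addition Formula]\label{Add}
$$\phi(u)\phi(v)=\frac{\theta(-z)}{\theta'(0)}\,\phi(u+v)
\big(\zeta(u)+\zeta(v)-\zeta(z)-\zeta(u+v-z)\big).$$
\end{lem}

\begin{proof}
Fix generic $z$ and $\sigma$, put $v=\sigma-u$, and let $u$ vary. By
(\ref{Period}), both sides are elliptic functions of $u$. Modulo
$\Lambda$, each has only simple poles, at $u=0$ and $u=\sigma$, with
residues $\frac{\theta(-z)}{\theta'(0)}\phi(\sigma)$ and
$-\frac{\theta(-z)}{\theta'(0)}\phi(\sigma)$ respectively. Hence their
difference is constant. Both sides vanish at $u=z$.
\end{proof}

\begin{lem}[Distribution Formula]\label{Dist}
For every integer $n\geq 1$,
$$\sum_{a\in\frac{1}{n}\Lambda/\Lambda}\big(\zeta(u+a)+\zeta(v-a)\big)
=n\zeta(nu)+n\zeta(nv).$$
\end{lem}

\begin{proof}
By (\ref{Period}), each summand depends only on the class of $a$. Fix a
generic $v$. As functions of $u$, both sides have period $1$ and change
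by $-2\pi in^2$ under $u\mapsto u+\tau$. Both have simple poles of
residue $1$ at the points of $\frac{1}{n}\Lambda$ and no other poles.
Hence their difference is constant. Both sides vanish at $u=-v$.
\end{proof}

In proving the theorem we only need the addition formula when $u+v=2t$.
Setting
$$A=\frac{\theta(-z)}{\theta'(0)}\,\phi(2t),\qquad
B=\zeta(z)+\zeta(2t-z),$$
we record this case as
\begin{equation}\label{Key}
\phi(u)\phi(v)=A\big(\zeta(u)+\zeta(v)-B\big)\qquad\text{if }u+v=2t.
\end{equation}

\section{The Sum over Commuting Pairs}\label{Orb}

From now on $G\subset SU(2)$ is a finite subgroup, and $k$ is the
number of its conjugacy classes. Let $Z=G\cap\{\pm1\}$ and $m=|Z|$. For
a line $\ell\in\Proj^1$, let $G_\ell\supset Z$ be its stabilizer and
put $n_\ell=|G_\ell|$. An element of $SU(2)$ with eigenvalue $1$ is the
identity. Thus the action on $\ell$ identifies $G_\ell$ with the group
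of $n_\ell$-th roots of unity, and $Z$ with the group of $m$-th roots
of unity. An element of $G-Z$ has exactly two eigenlines, so $n_\ell=m$
for all but finitely many $\ell$. We may therefore define
$$\psi(n)=\zeta(nt)-\zeta(mt),\qquad
H=2\zeta(mt)+\sum_{[\ell]\in\Proj^1/G}\psi(n_\ell).$$

\begin{lem}\label{OrbSide}
$Ell^T_{orb}(\C^2,0,G)=A(H-kB)$.
\end{lem}

\begin{proof}
Diagonalize a commuting pair $g,h$ simultaneously, with eigenvalues
$e^{\pm2\pi i\alpha}$ and $e^{\pm2\pi i\beta}$, and put
$a=\alpha-\beta\tau$. The pair determines $a$ up to sign and
translation by $\Lambda$, so
$$f(g,h)=\tfrac12\big(\zeta(t+a)+\zeta(t-a)\big)$$
is well defined. The only fixed component is the origin, with weights
$(1,1)$. If we take $\lambda_2=-\lambda_1$, the exponential factors
cancel, and by (\ref{Key}) the pair contributes
\begin{equation}\label{Pair}
\phi(t+a)\phi(t-a)=A\big(\zeta(t+a)+\zeta(t-a)-B\big)
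=A\big(2f(g,h)-B\big).
\end{equation}
There are $k|G|$ commuting pairs. It remains to show that
$2\sum_{gh=hg}f(g,h)=|G|H$.

As $g$ and $h$ range over $G_\ell$, the number $a$ formed from their
eigenvalues on $\ell$ runs once through
$\frac{1}{n_\ell}\Lambda/\Lambda$, and likewise for $Z$. Lemma
\ref{Dist} with $u=v=t$ gives
$$\sum_{g,h\in G_\ell}f(g,h)=n_\ell\,\zeta(n_\ell t),\qquad
\sum_{g,h\in Z}f(g,h)=m\,\zeta(mt).$$
Each $G_\ell$ is abelian, and a commuting pair outside $Z\times Z$ lies
in $G_\ell\times G_\ell$ for exactly two lines $\ell$. Hence
$$2\sum_{gh=hg}f(g,h)=2m\,\zeta(mt)+
\sum_{\ell\in\Proj^1}\big(n_\ell\,\zeta(n_\ell t)-m\,\zeta(mt)\big).$$
Counting single elements of $G$ in the same way, we get
$$2|G|=2m+\sum_{\ell\in\Proj^1}(n_\ell-m).$$
Multiply this equation by $\zeta(mt)$ and subtract it from the previous
one:
$$2\sum_{gh=hg}f(g,h)-2|G|\,\zeta(mt)
=\sum_{\ell\in\Proj^1}n_\ell\,\psi(n_\ell)
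=|G|\sum_{[\ell]\in\Proj^1/G}\psi(n_\ell).$$
The last equality holds because the $G$-orbit of $\ell$ has
$|G|/n_\ell$ elements.
\end{proof}

\section{The McKay Correspondence for ALE Spaces}\label{ALE}

\subsection{Fixed Points and Orbits}

We use the following standard facts about the crepant, or minimal,
resolution $\pi:V\rightarrow\C^2/G$ (see \cite[Chapter III]{BHPV} and
\cite{OW}). The map $\pi$ is proper and is an isomorphism away from
$E=\pi^{-1}(0)$. The set $E$ is a finite union of smooth rational
curves, or a point if $G$ is trivial. The scalar action of $\C^*$ lifts
to $V$. Crepancy means that the standard $2$-form on $\C^2$ induces a
nowhere vanishing holomorphic $2$-form $\omega$ on $V$.

All fixed points lie in $E$. Since $s^*\omega=s^2\omega$ for
$s\in\C^*$, the two tangent weights at a fixed point are integers with
sum $2$. A fixed component is therefore of one of three kinds:

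$(1)$: a point with weights $(1,1)$;

$(2)$: a curve with weights $(0,2)$, necessarily a component of $E$;

$(3)$: a point with weights $(w+2,-w)$, where $w\geq1$.

\noindent We call the components of the first two kinds \emph{sources},
and those of the third kind \emph{saddles}.

By an \emph{orbit} we now mean a one-dimensional orbit $O=\C^*\cdot x$
in $V$, and we write $n(O)$ for the order of its stabilizer. We say
that $O$ \emph{begins} at $\lim_{s\to0}s\cdot x$ and \emph{ends} at
$\lim_{s\to\infty}s\cdot x$. Since $\pi$ is proper, the first limit
always exists, and the second exists exactly when $O\subset E$. There
are finitely many orbits in $E$. The orbits outside $E$ are the images
$O_\ell$ of the punctured lines $\ell-\{0\}$, one for each
$[\ell]\in\Proj^1/G$. A scalar fixes the points of $O_\ell$ exactly
when it agrees on $\ell$ with an element of $G_\ell$, so
$n(O_\ell)=n_\ell$.

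\begin{lem}\label{Flow}
\emph{(a)} At a saddle $p$ with weights $(w+2,-w)$, exactly one orbit
$O_p^+$ begins and exactly one orbit $O_p^-$ ends. We have
$n(O_p^+)=w+2$ and $n(O_p^-)=w$.

\emph{(b)} There is exactly one source $S$. It is a point if $m=1$ and
a smooth rational curve if $m=2$. No orbit ends on $S$, and $n(O)=m$
for every orbit $O$ which begins on $S$.
\end{lem}

\begin{proof}
By Cartan's lemma, a compact group acting holomorphically is linear in
suitable coordinates around a fixed point. In such coordinates for $T$,
the vector field generating the $\C^*$-action is linear too, so the
action is locally $s\cdot(x_1,x_2)=(s^{w_1}x_1,s^{w_2}x_2)$. This gives
(a), the two orbits being the coordinate axes. It also shows that no
orbit ends on a source, and that the orbits beginning on a source have
$n(O)=1$ in case $(1)$ and $n(O)=2$ in case $(2)$.

For a source $S$, let $U_S$ be the set of $x\in V$ with
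$\lim_{s\to0}s\cdot x\in S$. By the local model $U_S$ contains an open
neighborhood of $S$. It is the union of the translates of this
neighborhood, so it is open. Now delete from $V$ the set $E$ and the
finitely many orbits $O^+_p$. We have deleted a closed subvariety of
dimension at most one, so what is left is connected and dense. It is
covered by the disjoint nonempty open sets $U_S$, and hence there is
exactly one source. All but finitely many of the orbits $O_\ell$ begin
on it, and all but finitely many have $n(O_\ell)=m$. The source is thus
of kind $(1)$ if $m=1$ and of kind $(2)$ if $m=2$.
\end{proof}

\subsection{The Genus of the Resolution}

\begin{lem}\label{ResSide}
$Ell^T_{orb}(V,0,1)=A(H-e(V)B)$.
\end{lem}

\begin{proof}
We start with the source. If $m=1$, then by (\ref{Key}) it contributes
$\phi(t)^2=A(2\zeta(t)-B)$. If $m=2$, let $x=c_1(TS)$. The form
$\omega$ identifies the normal bundle of $S$ with $T^*S$, so its Chern
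root is $-x$. Using (\ref{Key}) and $u\zeta(u)=1+O(u^2)$, we expand the
integrand as
$$x\,\phi\Big(\pii{x}\Big)\phi\Big(2t-\pii{x}\Big)
=A\Big(2\pi i+x\big(\zeta(2t)-B\big)\Big)+O(x^2).$$
Since $\int_Sx=e(S)=2$, the source contributes in either case
\begin{equation}\label{Source}
A\big(2\zeta(mt)-e(S)B\big).
\end{equation}
A saddle $p$ with weights $(w+2,-w)$ contributes
\begin{equation}\label{Saddle}
\phi((w+2)t)\,\phi(-wt)=A\big(\zeta((w+2)t)-\zeta(wt)-B\big).
\end{equation}
By Lemma \ref{Flow}(a), this equals
$A\big(\psi(n(O_p^+))-\psi(n(O_p^-))-B\big)$.

Let $p$ run over the saddles. By Lemma \ref{Flow}, $O_p^-$ runs once
through the orbits in $E$. Meanwhile $O_p^+$ runs once through all the
orbits in $V$ except those beginning on $S$, and for the latter
$\psi(n(O))=\psi(m)=0$. The orbits in $E$ therefore cancel:
$$\sum_p\big(\psi(n(O_p^+))-\psi(n(O_p^-))\big)
=\sum_{O\not\subset E}\psi(n(O))
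=\sum_{[\ell]\in\Proj^1/G}\psi(n_\ell).$$
Together with the term $2\zeta(mt)$ in (\ref{Source}), this gives $H$.
The total coefficient of $-AB$ is $e(S)$ plus the number of saddles,
which is $e(V^T)=e(V)$.
\end{proof}

\subsection{Proof of the Correspondence}

Lemmas \ref{OrbSide} and \ref{ResSide} reduce Theorem \ref{McKay} to
the classical equality $e(V)=k$. We do not have to quote it, since it
follows from the same computation. Under $t\mapsto t+\tau$, the
function $\zeta(wt+a)$ changes by $-2\pi iw$, and $B$ changes by
$-4\pi i$. The expressions multiplying $A$ in (\ref{Pair}),
(\ref{Source}) and (\ref{Saddle}) are therefore unchanged; for
(\ref{Source}), note that $e(S)=m$. We obtained $H-kB$ and $H-e(V)B$ as
linear combinations of these expressions, so their difference
$(e(V)-k)B$ is unchanged as well. This forces $e(V)=k$.

We have now proved Theorem \ref{McKay}, in the following more explicit
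form:

\begin{thm}\label{Closed}
Both sides of the equation in Theorem \ref{McKay} are equal to
\begin{multline*}
\frac{\theta(-z)\theta(2t-z)}{\theta'(0)\theta(2t)}
\bigg\{2\zeta(mt)+\sum_{[\ell]\in\Proj^1/G}
\big(\zeta(n_\ell t)-\zeta(mt)\big)\\
-k\big(\zeta(z)+\zeta(2t-z)\big)\bigg\}.
\end{multline*}
\end{thm}

We have also recovered the corollary drawn in \cite{W1}:

\begin{cor}
The group $G$ has exactly $e(V)$ irreducible representations.
\end{cor}

\section{Relation to the Toric Case}\label{Cyclic}

We now bring in the classification to make Theorem \ref{Closed}
concrete. If $G$ is cyclic of order $n$, then $H=2\zeta(nt)$ and $k=n$.
Otherwise $m=2$ and $\Proj^1\rightarrow\Proj^1/G$ has three branch
points. Their orders $(r_1,r_2,r_3)$ are $(2,2,n-2)$ in type $D_n$, and
$(2,3,3)$, $(2,3,4)$, $(2,3,5)$ in types $E_6$, $E_7$, $E_8$. In these
cases
$$H=\zeta(2r_1t)+\zeta(2r_2t)+\zeta(2r_3t)-\zeta(2t),\qquad
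k=r_1+r_2+r_3-1.$$
If $C_n$ denotes the genus for the cyclic group of order $n$, the genus
for $G$ is thus $\frac12(C_{2r_1}+C_{2r_2}+C_{2r_3}-C_2)$. This has the
same shape as the partition functions in \cite{G}.

When $G$ is cyclic of order $n$, the surface $V$ is toric, and we may
replace $T$ by the two-dimensional torus acting on $\C^2$ with
infinitesimal weights $u$ and $v$. Put $u_j=(n-j)u-jv$. There are $n$
fixed points on $V$, with infinitesimal weights $(u_j,-u_{j+1})$ for
$0\leq j<n$. The correspondence for this larger torus is the following
identity. It is a special case of \cite[Theorem 2.1]{MW}, where it is
deduced from the theorem of Borisov and Libgober. It too follows at
once from section \ref{Theta}.

\begin{prop}
$$\sum_{j=0}^{n-1}\phi(u_j)\phi(-u_{j+1})
=\frac1n\sum_{a\in\frac1n\Lambda/\Lambda}\phi(u+a)\phi(v-a).$$
\end{prop}

\begin{proof}
In every product the two arguments add up to $u+v$. Apply Lemma
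\ref{Add} and divide by the common factor
$\frac{\theta(-z)}{\theta'(0)}\phi(u+v)$. The left side telescopes to
$$\zeta(nu)+\zeta(nv)-n\big(\zeta(z)+\zeta(u+v-z)\big),$$
and by Lemma \ref{Dist} the right side has the same value.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem[B]{B} V. Batyrev, \emph{Non-Archimedean integrals and stringy
Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1}
(1999), 5--33.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on
actions of algebraic groups}, Ann. of Math. \textbf{98} (1973),
480--497.

\bibitem[BL]{BL} L. Borisov and A. Libgober, \emph{McKay correspondence
for elliptic genera}, Ann. of Math. \textbf{161} (2005), 1521--1569.

\bibitem[DW]{DW} M. Donten-Bury and A. Weber, \emph{Equivariant
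Hirzebruch classes and Molien series of quotient singularities},
arXiv:1602.02436.

\bibitem[G]{G} P. Ginsparg, \emph{Curiosities at $c=1$}, Nuclear Phys.
B \textbf{295} (1988), 153--170.

\bibitem[HL]{HL} F. Han and K. Liu, \emph{Double complexes and elliptic
classes of $K$-equivalent compact complex manifolds},
arXiv:2612.45114.

\bibitem[HLM]{HLM} J. Harvey, S. Lee and S. Murthy, \emph{Elliptic
genera of ALE and ALF manifolds from gauged linear sigma models},
J. High Energy Phys. 2015, no. 2, 110.

\bibitem[H]{H} Y. Hou, \emph{Elliptic genera of ADE type
singularities}, PhD thesis, Freiburg, 2021.

\bibitem[K]{K} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder},
Teubner, 1884.

\bibitem[MW]{MW} M. Mikosz and A. Weber, \emph{Elliptic classes, McKay
correspondence and theta identities}, arXiv:1909.07303.

\bibitem[OW]{OW} P. Orlik and P. Wagreich, \emph{Isolated singularities
of algebraic surfaces with $\C^*$ action}, Ann. of Math. \textbf{93}
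(1971), 205--228.

\bibitem[W1]{W1} R. Waelder, \emph{Equivariant elliptic genera},
Pacific J. Math. \textbf{235} (2008), 345--377. Numbering as in
arXiv:math/0603521.

\bibitem[W2]{W2} R. Waelder, \emph{Equivariant elliptic genera and
local McKay correspondences}, Asian J. Math. \textbf{12} (2008),
251--284.

\bibitem[We]{We} K. Wendland, \emph{Disentangling orbifold data},
lecture on joint work with Y. Hou at the conference ``From Analysis to
Homotopy Theory'', Greifswald, May 2024.

\bibitem[Wo]{Wo} K. Wong, \emph{Quarter-BPS states in orbifold sigma
models with ADE singularities}, arXiv:1704.02926.

\bibitem[Z]{Z} J. Zhou, \emph{On regularized elliptic genera of ALE
spaces}, arXiv:1511.01191.

\end{thebibliography}

\end{document}
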